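\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{reminder}[theorem]{Reminder}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\cN{{\mathcal N}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\Aut{{\rm Aut}}
\def\GL{{\rm GL}}
\def\Cl{{\rm Cl}}
\def\ord{{\rm ord}}
\def\div{{\rm div}}
\def\Spec{{\rm Spec}\,}
\def\bangle#1{\langle #1 \rangle}

\title[Automorphisms in complexity one]{The full automorphism group of \\
a complete $T$-variety of complexity one}
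\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the full automorphism group of a non-toric normal
complete variety with a torus action of complexity one, in any
dimension, in any characteristic and without assuming rationality.
The unipotent radical, a Levi subgroup and the component group are
described in terms of the invariant prime divisors.
As an application, we obtain the automorphism groups of all non-toric
normal complete $\KK^*$-surfaces. In every positive characteristic,
there are such surfaces whose connected automorphism group is not
generated by the torus and the root groups.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\KK$ is algebraically closed of characteristic
$p \ge 0$. For an integer $a \ge 1$, let $q(a)$ be the largest power
of $p$ dividing $a$, where $q(a) := 1$ if $p=0$.
Throughout, $X$ is a normal complete variety of dimension $n \ge 2$
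and $T \subseteq \Aut(X)$ is a torus of dimension $n-1$.
We give $\Aut(X)$ its reduced structure.
Hausen and Hummel~\cite{HH} described the unit component $\Aut(X)^0$
when $p=0$ and $X$ is a rational projective surface.
We describe the whole group $\Aut(X)$ without any of these
assumptions.

We first introduce the data that enter the answer.
Let $M$ and $N$ be the lattices of characters and one-parameter
subgroups of $T$. The field $F := \KK(X)^T$ is the function field of a
smooth projective curve $C$. Choose a homomorphism $v \mapsto \chi^v$
from $M$ to $\KK(X)^*$ with $\chi^v$ homogeneous of degree $v$.
Every invariant prime divisor $D \subseteq X$ has a primitive vector
$(l_D,d_D) \in \ZZ_{\ge 0} \times N$ such that, for some $c \in C$,
$$
\ord_D(f\chi^v) \ = \ l_D \, \ord_c(f) + \bangle{v,d_D},
\qquad f \in F^*, \ v \in M.
$$
If $l_D=0$, we call $D$ \emph{parabolic}. Otherwise, $D$ \emph{lies
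over} $c$ and has \emph{multiplicity} $l_D$ and \emph{slope}
$m_D := d_D/l_D$. Let $\cM_c \subseteq N_\QQ$ be the set of slopes of
the divisors over $c$. A point $c$ is \emph{special} unless there is
just one divisor over $c$ and it has multiplicity one.
For a $\KK^*$-surface, the parabolic divisors are the fixed point
curves and the divisors over a special point form an arm.

The \emph{symmetry group} $\Gamma$ consists of the pairs
$(\sigma,\gamma) \in \Aut(C) \times \GL(N)$ with the following
properties.
\begin{enumerate}
\item[($\Gamma$1)]
$\gamma$ permutes the vectors $d_D$ of the parabolic divisors.
\item[($\Gamma$2)]
There are $\beta_c \in N$ with
$\gamma(\cM_c) + \beta_c = \cM_{\sigma(c)}$ for all $c \in C$ such
that $\sum_c \bangle{v,\beta_c}\, c$ is principal for all $v \in M$.
\item[($\Gamma$3)]
The resulting permutation of the invariant prime divisors and its
inverse send families with a common point to families with a common
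point.
\end{enumerate}

Let $L$ be the largest connected linear algebraic subgroup of
$\Aut(X)$ and $\cN$ the normalizer of $T$ in $\Aut(X)$.
For a primitive $u \in M$, choose $\lambda \in N$ with
$\bangle{u,\lambda}=1$ and define the \emph{ray group}
$$
U_u \ := \ \bigl\{\varphi \in L; \ \varphi \text{ centralizes } \ker(u), \
\lim_{s \to 0} \lambda(s)^{-1} \varphi \lambda(s) = 1 \bigr\}.
$$
Let $\Phi$ be the set of primitive $u$ for which both $U_u$ and
$U_{-u}$ are non-trivial. The first main result reduces $\Aut(X)$ to
$\Gamma$ and the ray groups.

\begin{theorem}
\label{thm:main}
Let $X$ be non-toric. Then $\Aut(X)$ has finitely many components and
is a semidirect product
$$
\Aut(X) \ = \ R \rtimes (G \cN), \qquad\qquad L \ = \ R \rtimes G,
$$
whose factors are given as follows.
\begin{enumerate}
\item
The unipotent radical $R$ of $L$ is, as a variety, the product of the
$U_u$ with $u \notin \Phi$, taken in any order.
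\item
The group $G$ generated by $T$ and the $U_u$ with $u \in \Phi$ is
reductive, with maximal torus $T$ and root system $\Phi$.
\item
There is an exact sequence $1 \to T \to \cN \to \Gamma \to 1$, and
$\Aut(X)/L = \Gamma/W$, where $W$ is the Weyl group of $G$. Its
reflections are identified in $\Gamma$ by Lemma~\ref{lem:refl}.
\item
The group $\Gamma$ is finite and $\Aut(X)^0 = L$, unless $C$ is
elliptic, no point is special and the slopes sum up to zero.
In that case $X$ is an equivariant compactification of a semiabelian
variety $J$ with $J/T = C$. Then $\Aut(X)^0 = LJ$, and the component
group is the quotient of $\Gamma/W$ by the translations of~$C$.
\end{enumerate}
\end{theorem}

The second main result computes the ray groups, and hence $\Phi$.
Fix a primitive $u \in M$. For $c \in C$, let $\mu_c$ be the minimum of
$\bangle{u,m_D}$ over the divisors $D$ over $c$, and let $e_c$ be the
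denominator of $\mu_c$. If the minimum is attained by just one divisor
$D_c$ and $l_{D_c} = e_c$, then we call $D_c$ \emph{leading} and set
$$
\xi_c \ := \ \max \bigl( \{0\} \cup
\{(\bangle{u,m_D}-\mu_c)^{-1}; \ D \ne D_c \text{ lies over } c\} \bigr).
$$
Otherwise, set $\xi_c := \infty$. The special points are precisely
those with $(e_c,\xi_c) \ne (1,0)$.

We call $u$ \emph{vertical} if exactly one parabolic $D$ has
$\bangle{u,d_D} < 0$ and this value is $-1$.
We call $u$ \emph{horizontal} if $C = \PP_1$, no parabolic $D$ has
$\bangle{u,d_D}<0$, and $e_c > 1$ holds for at most two points.
For horizontal $u$ and non-toric $X$, number the special points
$c_0, \ldots, c_r$ so that the pairs $(e_i,\xi_i)$ decrease
lexicographically. We will see that $r \ge 2$ and
$\delta := -\sum_c \mu_c > 0$. Let $b_0$ be the largest integer with
$b_0e_1\mu_1 \equiv -1 \bmod e_1$ and $b_0 e_1 \delta \le 1$, and set
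$$
\rho \ := \ \max \left( 0, \ 1 + \left\lfloor \frac{1}{e_1}
\left( b_0 - \max \left( \frac{\xi_1}{e_1}, \frac{\xi_2}{q(e_1)} \right)
\right) \right\rfloor \right),
$$
which means $\rho = 0$ if $\xi_1$ or $\xi_2$ is infinite.
We need two mutually exclusive conditions.
\begin{enumerate}
\item[(A)]
$\delta e_0e_1 = 1$, \ $\xi_0 \le e_0e_1$ \ and \ $\xi_2 \le e_1 q(e_0)$.
\item[(B)]
$\delta e_0e_1 = 1$, \ $\xi_0 \le e_0e_1$, \ $e_1 = q(e_1) > 1$, \
$e_0 \equiv 1 \bmod e_1$, \ $\xi_i \le e_1$ for $i \ne 0,2$, \ and \
$e_1 < \xi_2 \le e_1 q(e_0-1)$.
\end{enumerate}

\begin{theorem}
\label{thm:rays}
Let $X$ be non-toric and $u \in M$ primitive. If $u$ is neither
vertical nor horizontal, then $U_u$ is trivial.
\begin{enumerate}
\item
If $u$ is vertical and $D_0$ is the parabolic divisor with
$\bangle{u,d_{D_0}}=-1$, then $U_u$ is the vector group
$H^0(C, \sum_c \lfloor \mu_c \rfloor c)$. An element $f$ fixes $F$ and
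acts by
$$
\chi^v \ \mapsto \ \chi^v(1+f\chi^u)^{\bangle{v,d_{D_0}}}.
$$
\item
If $u$ is horizontal, then $\KK(X) = \KK(x,y,z_1,\ldots,z_{n-2})$ with
homogeneous generators, where $\deg x = -e_1u$ and $\deg y = -b_0u$,
such that $U_u$ fixes the $z_i$ and consists of the maps
$$
\qquad
(x,y) \ \mapsto \
\begin{cases}
(x+s, \ y+g(x)) & \text{if {\rm (A)} holds},
\\
(x+s^{e_1}, \ y + s x^{(e_0-1)/e_1} + g(x)) & \text{if {\rm (B)} holds},
\\
(x, \ y+g(x)) & \text{otherwise}.
\end{cases}
$$
Here $s$ runs through $\KK$ and $g$ through the polynomials of degree
less than~$\rho$.
\end{enumerate}
\end{theorem}

For surfaces, we have $M = \ZZ$ and there are only two ray groups.

\begin{corollary}
\label{cor:surf}
Let $X$ be a non-toric normal complete $\KK^*$-surface. If
$X \cong C \times \PP_1$, then
$\Aut(X) = \Aut(C) \times {\rm PGL}_2$. Otherwise one of $U_{1}$,
$U_{-1}$ is trivial and, with $U$ denoting the other one,
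$$
\Aut(X) \ = \ U \rtimes \cN,
\qquad\qquad
1 \to \KK^* \to \cN \to \Gamma \to 1.
$$
Condition {\rm ($\Gamma$3)} may be omitted. If $X$ is rational, then
$\Aut(X)^0 = U \rtimes \KK^*$ and the component group is $\Gamma$.
\end{corollary}

Let us compare with earlier work. The model for
Theorem~\ref{thm:main} is the structure theorem for toric varieties
due to Demazure~\cite{Dem} and Cox~\cite{Cox}, which is why we leave
these aside. For $p=0$ and rational $X$, Arzhantsev, Hausen, Herppich
and Liendo~\cite{AHHL} found the roots of $\Aut(X)^0$ and the root
system of its semisimple part. They also showed that $\Aut(X)^0$ is
generated by $T$ and the \emph{root groups}, that is, the subgroups
isomorphic to $\KK$ and normalized by $T$.
See Ilten and S\"u\ss~\cite{IS} for global vector fields.
The main theorem of~\cite{HH} gives
$\Aut(X)^0 = (\KK^\rho \rtimes \KK^\zeta) \rtimes \KK^*$ with
$\zeta \le 1$ for rational projective surfaces and $p=0$.
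Our ordering of the special points and the sets $\Delta(P,Q)$ in
Section~\ref{sec:rays} extend notions from~\cite{HH}, where the
resulting numbers are moreover expressed by intersection numbers.

Single root groups of affine varieties of complexity one were
classified by Liendo~\cite{Li} and, in any characteristic, by Langlois
and Liendo~\cite{LL}. The factor $q(e_1)$ has its counterpart
in~\cite{LL}. However, root groups do not suffice when $p>0$:
in case~(B) they generate a proper subgroup of $U_u$, and this case
occurs for every $p>0$; see Section~\ref{sec:surf}.
For $p=2$, instances of these groups appear in the tables of weak del
Pezzo surfaces of Martin and Stadlmayr~\cite[Cases~3R and~2Y]{MS}.
Those tables also show that the automorphism group \emph{scheme} may
be non-reduced. We do not determine its infinitesimal structure.

Here is the plan of the proof. We work with the valuations of the
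invariant divisors, as in~\cite{Ti}, instead of Cox rings.
Section~\ref{sec:prelim} provides a criterion for extending a
birational action to $X$, and Section~\ref{sec:norm} treats $\cN$.
In Section~\ref{sec:triang} we put a whole ray group into triangular
form in two variables. This avoids any assumption about generation by
root groups. Section~\ref{sec:rays} decides which triangular maps are
regular and proves Theorem~\ref{thm:rays}.
In Section~\ref{sec:semisimple}, averaging over the Weyl group shows
that no weight of $R$ lies in the span of $\Phi$. This yields the Levi
decomposition, which is not automatic for $p>0$.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:structure} and
Corollary~\ref{cor:surf} in Section~\ref{sec:surf}.

\section{Invariant divisors and extension of actions}
\label{sec:prelim}

This section collects the background and proves the extension
criterion. Standard facts on linear algebraic groups~\cite{Bo} are
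used freely.

\begin{reminder}
\label{rem:facts}
We rely on the following results.
\begin{enumerate}
\item
The automorphism functor of $X$ is a group scheme locally of finite
type~\cite{MO}.
\item
A normal variety with an action of a connected linear group is covered
by invariant open sets that embed equivariantly into projectivized
representations. For a torus, they can be chosen affine~\cite{Su}.
\item
The group $U_u$ is connected and unipotent. Its Lie algebra is the sum
of the components of ${\rm Lie}(L)$ of degree $ku$, where $k>0$.
A connected unipotent group with a $T$-action having no zero weight is,
as a variety, the product in any order of its subgroups attached in
this way to the rays of $M$. See~\cite[2.1.8, 3.3.6, 3.3.11]{CGP}.
\item
Let $A \to A[s]$ be the coaction of a non-trivial $\KK$-action on a
domain $A$. Let $y \in A$ have minimal positive degree in $s$, with
leading coefficient $y_0$. Then $y_0 \in A^\KK$, and
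$A[y_0^{-1}] = A^\KK[y_0^{-1}][y]$ is a polynomial ring in $y$;
see~\cite[Lemma~2.2]{CM}.
\end{enumerate}
\end{reminder}

We identify prime divisors with their valuations. The variety $X$
contains an invariant open set $C_0 \times T$ with $C_0 \subseteq C$
open, and every non-invariant prime divisor meets it. Thus
$\cM_c = \{0\}$ for almost all $c$. No $\cM_c$ is empty. Otherwise, a
non-constant $f \in F$ with poles only at $c$ would be regular on $X$.
A $T$-invariant valuation $\nu$ satisfies
\begin{equation}
\label{eq:min}
\nu\Bigl(\sum_v f_v \chi^v\Bigr) \ = \ \min_v \, \nu(f_v\chi^v).
\end{equation}
So an invariant prime divisor is determined by $c$ and $m_D$, or by
$d_D$ if it is parabolic. For $D$ over $c$, write
$\omega_D(h) := \ord_D(h)/l_D$. If $h$ is homogeneous of degree $ku$
with $k>0$ and $D$, $E$ lie over the same point, then
\begin{equation}
\label{eq:omega}
\omega_D(h) - \omega_E(h) \ = \ k \bangle{u,m_D-m_E},
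\qquad
\sum_{c \in C} \ \min_{D \text{ over } c} \omega_D(h) \ = \ -k\delta.
\end{equation}
For horizontal $u$ we have $\delta>0$. Otherwise,
$\sum k\mu_c\, c$ would be integral of non-negative degree on $\PP_1$
for some $k>0$, and $X$ would carry a non-zero regular function of
degree~$ku$.

The next lemma adapts Weil's purity argument for rational maps to
algebraic groups.

\begin{lemma}
\label{lem:extend}
Let a connected algebraic group $H$ act on a normal variety $O$ with
$\KK(O) = \KK(X)$. Assume that every prime divisor of $O$ is a prime
divisor of $X$, and that $H$ fixes $\ord_D$ for all other prime
divisors $D$ of $X$. Then $H$ acts regularly on $X$.
\end{lemma}

\begin{proof}
Let $\pi \colon H \times X \dashrightarrow X$ be the rational action
and $\eta$ the generic point of a prime divisor $D \subseteq X$.
We claim that $\pi$ is defined at $(1,\eta)$ with value $\eta$.
This is clear if $D$ belongs to $O$. Otherwise, note that $\pi$ is
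defined in codimension one, hence at $(h_0,\eta)$ for some $h_0 \in H$.
Since $h_0$ fixes $\ord_D$, it is a local isomorphism at $\eta$ that
fixes $\eta$. The claim follows from
$\pi(h,\cdot) = h_0^{-1} \circ \pi(h_0h,\cdot)$.

Now let $V \subseteq X$ be open and affine, and let $f \in \cO(V)$.
The subvariety $\{1\} \times V$ is locally cut out by $\dim H$
equations. So a polar divisor of $\pi^*f$ meeting it does so in
dimension at least $n-1$. It then contains some $(1,\eta)$ with
$\eta \in V$, contradicting the claim. By normality, $\pi^*f$ is
regular along $\{1\} \times V$. Thus $\pi$ is defined along
$\{1\} \times X$. As $X$ is complete, $\pi$ is defined on
$H_0 \times X$ for a neighbourhood $H_0$ of $1$. Since
$H_0 \cap H_0^{-1}$ generates $H$, the assertion follows.
\end{proof}

\begin{construction}
\label{constr:lattice}
Let $C = \PP_1$ and let $t$ be a coordinate with pole $P$ and zero $Q$.
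Suppose that over each $c \in \KK^*$ a divisor $D_c$ of multiplicity
one is given. Its slope is integral. Multiplying the $\chi^v$ by
suitable powers of the $t-c$, we achieve $m_{D_c}=0$ for all
$c \in \KK^*$. The \emph{monomials} $t^i\chi^v$ form a lattice
$\Lambda$ of rank $n$.

All prime divisors of the torus $\Spec \KK[\Lambda]$ are prime
divisors of $X$, the $T$-invariant ones being the $D_c$.
If $D$ is parabolic or lies over $P$ or $Q$, then $\ord_D$ is
\emph{monomial}: by~\eqref{eq:min}, its value on an element of
$\KK[\Lambda]$ is the minimum of its values on the terms.
\end{construction}

Suppose that $C = \PP_1$ has no special points besides $P$ and $Q$.
Then Lemma~\ref{lem:extend} applies to the torus $\Spec \KK[\Lambda]$
acting on itself, so $X$ is toric. Therefore, we assume from now on:
\begin{equation}
\label{eq:standing}
\text{$C$ has positive genus, or there are at least three special points.}
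\end{equation}

\section{The normalizer of the torus}
\label{sec:norm}

We identify $\cN/T$ with $\Gamma$. Descriptions of equivariant
automorphisms by polyhedral data go back to~\cite{AH}; see~\cite{Sus}
for Fano varieties. We give a direct proof for complete varieties.

\begin{proposition}
\label{prop:norm}
There is an exact sequence $1 \to T \to \cN \to \Gamma \to 1$.
\begin{enumerate}
\item
The image of $\Gamma$ in $\GL(N)$ is finite.
\item
The group $\Gamma$ is finite unless $C$ is elliptic, no point is
special and the slopes sum up to zero. In that case, $\cN$ contains a
semiabelian variety $J$ with $J/T = C$, of finite index and with an
open orbit in $X$.
\item
The torus $T$ is its own centralizer in $L$. In particular, it is a
maximal torus and $X$ is not toric.
\end{enumerate}
\end{proposition}

\begin{proof}
A birational map $\varphi$ normalizing $T$ has the form
$$
\varphi^* f = f \circ \sigma \quad (f \in F),
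\qquad\qquad
\varphi^*\chi^v = h_v \chi^{\gamma^*v},
$$
with $\sigma \in \Aut(C)$, $\gamma \in \GL(N)$ and a homomorphism
$v \mapsto h_v \in F^*$. Define $\beta_c \in N$ by
$\bangle{v,\beta_c} = \ord_c(h_v)$. Then $\varphi$ sends the valuation
over $c$ with slope $m$ to the one over $\sigma(c)$ with slope
$\gamma(m)+\beta_c$. It acts by $\gamma$ on parabolic valuations.
So $\varphi \in \cN$ implies $(\sigma,\gamma) \in \Gamma$.
The pair $(\sigma,\gamma)$ determines the $\beta_c$, and hence
determines $\varphi$ up to $T$.

Conversely, a pair satisfying ($\Gamma$1) and ($\Gamma$2) comes from
such a map $\varphi$, which then permutes the prime divisors of $X$.
Assume ($\Gamma$3) and fix a point of $X$. The images of the invariant
prime divisors through this point have a common point. Let $V$ be an
invariant affine neighbourhood of the latter. For homogeneous
$f \in \cO(V)$, the divisor of $\varphi^*f$ is invariant and has no
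polar component through the given point. So $\varphi$ is regular
there. The same applies to $\varphi^{-1}$, and thus $\varphi \in \cN$.

We show (i). Only finitely many weights occur in the cotangent spaces
at the $T$-fixed points, and $\cN$ permutes them. Fixed points exist
and the action is faithful, so these weights generate $M$.

We turn to (ii). If $\gamma=1$, then $\sigma$ permutes the special
points. By~\eqref{eq:standing}, this leaves finitely many $\sigma$
unless $C$ is elliptic without special points. In that case write
$\cM_c = \{m_c\}$ and $\mathcal{D}(v) := \sum \bangle{v,m_c}\,c$.
Then ($\Gamma$2) says $\sigma^*\mathcal{D}(v) \sim \mathcal{D}(v)$.
This again leaves finitely many $\sigma$ unless all $\mathcal{D}(v)$
have degree zero, which means $\sum m_c=0$.
If they do, the $T$-torsor
$J := {\rm Spec}_C \bigoplus_v \cO(\mathcal{D}(v))\chi^v$
is a commutative extension of $C$ by $T$; see~\cite[VII.16]{Se}.
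Its prime divisors are the non-parabolic prime divisors of $X$.
Translations of $J$ preserve degrees and therefore fix the parabolic
valuations. By Lemma~\ref{lem:extend}, the group $J$ acts on $X$.
It has finite index in $\cN$ by (i).

For (iii), note that the centralizer of $T$ in $L$ is connected and
linear. It acts trivially on $C$ by~\eqref{eq:standing}, so it equals
$T$.
\end{proof}

\section{Triangular coordinates}
\label{sec:triang}

Fix a primitive $u \in M$ and let $S := \ker(u)$, a torus of dimension
$n-2$. In this section, $U \subseteq L$ is a non-trivial closed
connected unipotent subgroup, normalized by $T$ and centralized by $S$.
We write $z$ for $(z_1,\ldots,z_{n-2})$.

\begin{proposition}
\label{prop:triang}
One of the following holds, with algebraically independent homogeneous
functions $y,z$, respectively $x,y,z$.
\begin{enumerate}
\item[(I)]
We have $\KK(X) = F(y,z)$ with $\deg y = \pm u$. The group $U$ fixes
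$F$ and $z$, and acts by maps $y \mapsto y+f$ with $f \in F$.
The $y$-adic valuation is a parabolic divisor of $X$, and all other
invariant prime divisors are $U$-stable.
\item[(II)]
The group $TU$ has an open orbit, with coordinate ring
$$
A = \KK[x^{\pm 1},y,z^{\pm 1}]
\qquad \text{or} \qquad
A = \KK[x,y,z^{\pm 1}].
$$
Here $\deg x = -au$ and $\deg y = -bu$ with coprime $a,b$ and
$a \ne 0$. The group $U$ fixes $z$ and acts by maps
$$
\varphi(\alpha,g) \colon \ (x,y) \ \mapsto \ (x+\alpha, \ y+g(x)).
$$
For the first ring, $\alpha=0$ and $g \in \KK[x^{\pm 1}]$.
For the second, $\alpha \in \KK$, $g \in \KK[x]$ and $U$ is transitive
on the $(x,y)$-plane.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $B := TU$. The field $\KK(X)^B \subseteq F$ is algebraically closed
in $\KK(X)$, so it is $F$ or $\KK$. In the second case, let $O$ be the
open $B$-orbit; it is affine because $B$ is solvable. In the first
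case, let $O$ be any non-empty $B$-stable affine open set. Such a set
exists by Reminder~\ref{rem:facts}~(ii) and the Lie--Kolchin theorem.
Let $A$ be the localization of $\cO(O)$ at all $B$-eigenvectors.
Then every non-zero $B$-stable subspace of $A$ contains a
$B$-eigenvector, and this is a homogeneous $U$-invariant unit.
Applying this to ideals of denominators gives $\KK(X)^B \subseteq A$.
If $O$ is an orbit, then $A = \cO(O)$.

Every non-zero $S$-weight space of $A$ is $B$-stable and hence contains
such a unit. So all characters of $S$ occur, and
$A = A'[z^{\pm 1}]$ with $A' := A^S$ and $B$-eigenvectors $z_i$.

Choose a subgroup $Z \cong \KK$ of $U$ that is normal in $B$. It is
central in $U$ and acts non-trivially on $A'$. Let $d$ be the minimal
positive degree in the coaction $A' \to A'[s]$ of $Z$. The leading
coefficients of the elements of degree $d$ form, together with zero, a
$B$-stable subspace. So there is a homogeneous $y$ of degree $d$ whose
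leading coefficient is a $U$-invariant unit.
Reminder~\ref{rem:facts}~(iv) gives $A' = A''[y]$ with $A'' := (A')^Z$.
For $\varphi \in U$, the element $\varphi^*y-y$ has degree less than
$d$, so it lies in $A''$. The ring $A''$ has transcendence degree one
over $\KK$.

Suppose $\KK(X)^B = F$. Then $A''=F$, and $\deg y = \pm u$ because the
degrees generate $M$. The only homogeneous prime of height one in
$A = F[y,z^{\pm 1}]$ is $(y)$. Every other invariant prime divisor is
a component of $X \setminus O$ or of the divisor of a $B$-eigenvector,
and is thus $B$-stable. This is (I).

Suppose $\KK(X)^B = \KK$. Then $\Spec A''$ is a $B$-homogeneous affine
curve, so $A''$ is $\KK[x^{\pm 1}]$ or $\KK[x]$ with $x$ homogeneous.
The integers $a,b$ are coprime because the degrees generate $M$.
For the first ring, $x$ is $U$-invariant and not $B$-invariant, so
$a \ne 0$. For the second, $T$ fixes the origin of $\Spec A'$, so $U$
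is transitive on this plane. In particular, $\alpha \colon U \to \KK$
is surjective. If $a=0$, the centralizer of $T$ in $U$ would map onto
$\KK$, contradicting Proposition~\ref{prop:norm}~(iii).
\end{proof}

Consider a ring $A$ as in (II) with $a>0$. Then $t := y^a/x^b$
generates $F$. Let $P$ be its pole and $Q$ its zero, and identify
$C \setminus \{P,Q\}$ with $\KK^*$. Let $w$ be a monomial in $x,y$ of
degree $u$. Then $\KK[x^{\pm1},y^{\pm1}] = \KK[t^{\pm1},w^{\pm1}]$.
For $c \in \KK^*$, the divisor $E_c := \{t=c\}$ of $\Spec A$ has
multiplicity one and $\ord_{E_c}(w)=0$.

Take $\varphi = \varphi(\alpha,g)$ with $\alpha=0$ or $b>0$, and write
\begin{equation}
\label{eq:expand}
\frac{\varphi^*(y^a-cx^b)}{x^b}
\ = \ t\Bigl(1+\frac{g(x)}{y}\Bigr)^a - c\Bigl(1+\frac{\alpha}{x}\Bigr)^b
\ = \ \sum_k p_k(t)\,w^k .
\end{equation}
Suppose that $\varphi$ fixes $\ord_D$ for a divisor $D$ over $c$.
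By~\eqref{eq:min}, each term $p_k(t)w^k$ then has order at least
$\ord_D(t-c) = l_D$. Hence
\begin{equation}
\label{eq:nec}
k \, \omega_D(w) \ \ge \ 1 \qquad \text{whenever } p_k(c) \ne 0.
\end{equation}

\begin{lemma}
\label{lem:onesign}
We have $U \subseteq U_u$ or $U \subseteq U_{-u}$.
\end{lemma}

\begin{proof}
Otherwise, by Reminder~\ref{rem:facts}~(iii), the group $U$ meets both
$U_u$ and $U_{-u}$ non-trivially. This is impossible in case (I), where
only one weight occurs. In case (II), we may assume $a>0$ after
replacing $u$ with $-u$. By~\eqref{eq:standing}, some $c \in \KK^*$ is
special. So there is a divisor $D \ne E_c$ over $c$. It misses the open
orbit and is therefore $U$-stable.

A non-trivial element of $U \cap U_{-u}$ has $\alpha=0$, and $g(x)/y$
involves only negative powers of $w$. Then $p_k(c) \ne 0$ for some
$k<0$, and~\eqref{eq:nec} gives $\omega_D(w)<0$.
If $\alpha$ vanishes on $U$, the same argument for $U \cap U_u$ gives
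$\omega_D(w)>0$, a contradiction. Otherwise,
$\omega_D(x) = -a\,\omega_D(w)>0$ contradicts the invariance of
$\ord_D$ under a map sending $x$ to $x+\alpha$ with $\alpha \ne 0$.
\end{proof}

\section{Vertical and horizontal ray groups}
\label{sec:rays}

Here we prove Theorem~\ref{thm:rays}. The vertical case is short.
In the horizontal case, Proposition~\ref{prop:admissible} converts
regularity of a triangular map into inequalities, which we then solve.

By definition of $U_u$, the following holds for $\varphi \in U_u$ and
homogeneous $f$ in the ring $A$ used in
Proposition~\ref{prop:triang}: the degrees occurring in
$\varphi^*f-f$ lie in $\deg f + \ZZ_{>0}u$. Conversely, the groups
constructed below are connected, linear, commute with $S$ and have
this property. So they lie in $U_u$ once they act on $X$. They are
embedded as algebraic groups, because their parameters are
coefficients of the action.

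\begin{proposition}
\label{prop:vertical}
If $U_u$ is non-trivial and of type {\rm (I)}, then $u$ is vertical.
For vertical $u$, the functions of degree $u$ whose only possible pole
is $D_0$ form a subgroup of $U_u$, acting as in
Theorem~\ref{thm:rays}~(i). It equals $U_u$ if $U_u$ is of
type~{\rm (I)}.
\end{proposition}

\begin{proof}
In type (I) we must have $\deg y = -u$. So the $y$-adic divisor $D_0$
satisfies $\bangle{u,d_{D_0}}=-1$. Let $y \mapsto y+f$ be a non-trivial
element of $U_u$. Every other invariant prime divisor $D$ is stable,
so~\eqref{eq:min} gives $\ord_D(f/y) \ge 0$. Hence $u$ is vertical and
$f/y$ has no pole besides $D_0$.

Conversely, let $u$ be vertical. Set $y := \chi^{-u}$ and let the $z_i$
be the $\chi^v$ for a basis of $d_{D_0}^\perp$. The function $f/y$ has
no pole besides $D_0$ if and only if
$f \in H^0(C,\sum \lfloor \mu_c \rfloor c)$. For a small affine
$C_0 \subseteq C$, this vector group acts by $y \mapsto y+f$ on
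$\Spec \cO(C_0)[y,z^{\pm1}]$. All prime divisors of this variety belong
to $X$. For any other $D$, we have $\ord_D(f) \ge \ord_D(y)$. So the
maps do not decrease $\ord_D$ on $F[y,z^{\pm 1}]$. As they form a
group, they fix $\ord_D$. Now apply Lemma~\ref{lem:extend}.
\end{proof}

\begin{definition}
A \emph{chart} is a ring $A$ of one of the two shapes in (II), with
quotient field $\KK(X)$ and $a>0$, all of whose prime divisors belong
to $X$. For the second shape we require $b>0$ and call the chart
\emph{full}. The invariant prime divisors of $A$ are the $E_c$, the
divisor $E_Q := \{y=0\}$ of multiplicity $a$ and, for a full chart,
$E_P := \{x=0\}$ of multiplicity $b$.
The chart is \emph{adapted} if all these divisors are leading and no
parabolic $D$ has $\bangle{u,d_D}<0$.

A \emph{triangular map} is an automorphism $\varphi(\alpha,g)$ of $A$
such that $b-aj>0$ for each term $x^j$ of $g$. We call these numbers
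$k = b-aj$ the \emph{weights} of $g$; note that $x^j/y$ has degree $ku$.
The map is \emph{admissible} if it fixes $\ord_D$ for all prime
divisors $D$ of $X$ that do not belong to $A$.
For $c \in \KK^*$, let $\kappa_c(\varphi) \in \ZZ_{>0} \cup \{\infty\}$
be the least $k$ with $p_k(c) \ne 0$ in~\eqref{eq:expand}.
\end{definition}

Thus $\kappa_c(\varphi)$ is the order in $w$ of
$(1+g/y)^a-(1+\alpha/x)^b$ along $t=c$. The two summands satisfy
\begin{equation}
\label{eq:orders}
\ord_w\bigl((1+g/y)^a-1\bigr) = q(a)\,k_{\min},
\qquad
\ord_w\bigl((1+\alpha/x)^b-1\bigr) = a\,q(b),
\end{equation}
provided that $g \ne 0$, respectively $\alpha \ne 0$. Here $k_{\min}$
is the least weight of $g$.

\begin{lemma}
\label{lem:val}
Let $\varphi = \varphi(\alpha,g)$ be a triangular map and $D$ an
invariant prime divisor.
\begin{enumerate}
\item
Let $D$ be parabolic or lie over $P$ or $Q$. Then $\varphi$ fixes
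$\ord_D$ if and only if $\alpha/x$ and all terms of $g(x)/y$ have
non-negative order along $D$.
\item
Let $D$ lie over $c \in \KK^*$ with $\omega_D(w)>0$. Then $\varphi$
fixes $\ord_D$ if and only if $\kappa_c(\varphi)\,\omega_D(w) \ge 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the valuation is monomial in $x,y,z$. This gives necessity.
It also shows that, under the stated conditions, $\varphi^*$ does not
decrease $\ord_D$ on $A$. Since $A$ is a union of finite-dimensional
$\varphi^*$-stable subspaces, $\varphi^*$ then preserves $\ord_D$.

In (ii), necessity is~\eqref{eq:nec}. For sufficiency,
\eqref{eq:min} and $\varphi^*z=z$ allow us to restrict to $\KK(t,w)$.
There $\ord_D$ is monomial in $t-c$ and $w$, with positive values on
both. The map $\varphi^*$ induces an automorphism of $\KK[[t-c,w]]$.
It multiplies $w$ by a unit and sends $t-c$ into the ideal
$(t-c,w^{\kappa_c(\varphi)})$. So it maps each valuation ideal into
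itself. These ideals have finite colength, hence are preserved.
\end{proof}

\begin{lemma}
\label{lem:adapted}
Let $U \subseteq U_u$ be of type {\rm (II)}. Then, after inverting $x$
if necessary, $A$ is an adapted chart and $U$ consists of admissible
triangular maps. In particular, $u$ is horizontal.
\end{lemma}

\begin{proof}
If $x$ is a unit, we can arrange $a>0$. Otherwise $U$ moves both
$\{x=0\}$ and $\{y=0\}$, which forces $a,b>0$. The elements of $U$ are
admissible because $\Spec A$ is a $TU$-stable open subset of $X$.

Some element has $g \ne 0$. A term $h = x^j/y$ of $g/y$ has degree
$ku$ with $k>0$ and a simple pole along $E_Q$.
By Lemma~\ref{lem:val}~(i), it is regular along the parabolic divisors
and along the other divisors over $Q$. So no parabolic $D$ has
$\bangle{u,d_D}<0$, and by~\eqref{eq:omega} only $E_Q$ attains $\mu_Q$.
Moreover, $\ord_{E_Q}(h)=-1$ gives
\begin{equation}
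\label{eq:congr}
k a \mu_Q \ \equiv \ -1 \mod a,
\end{equation}
so $e_Q=a$. For a full chart, the same argument with $h=1/x$ applies
to $E_P$. Finally, $E_c$ is not $U$-stable for $c \in \KK^*$, so some
$\varphi \in U$ has $\kappa_c(\varphi)<\infty$. By~\eqref{eq:nec}, we
get $\omega_D(w)>0$ for all $D \ne E_c$ over $c$. Thus $E_c$ is
leading.
\end{proof}

From now on $u$ is horizontal, and $P \ne Q$ are points with $e_c=1$
for all $c \ne P,Q$.

\begin{lemma}
\label{lem:exist}
If $\xi_c<\infty$ for all $c \ne P$, then there is an adapted chart
for $(P,Q)$. If moreover $\xi_P<\infty$ and $\delta e_Pe_Q=1$, then
there is a full one.
\end{lemma}

\begin{proof}
Apply Construction~\ref{constr:lattice} to the leading divisors.
Let $\Lambda_u \subseteq \Lambda$ consist of the monomials with degree
in $\ZZ u$. It is a direct summand with basis $t$, $\chi^u$.
The values of $\ord_{D_Q}$ on this basis are the coprime integers
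$e_Q$ and $e_Q\mu_Q$. So $\Lambda$ has a basis $x,y,z$ with
$x,y \in \Lambda_u$ on which $\ord_{D_Q}$ takes the values
$0,1,0,\ldots,0$. Inverting $x$ if necessary, we obtain an adapted
chart.

Under the additional assumption, the map
$(\ord_{D_P},\ord_{D_Q}) \colon \Lambda_u \to \ZZ^2$ has determinant
$\pm\delta e_Pe_Q = \pm 1$. Let $x,y$ be the preimages of the standard
basis, and let the $z_i$ form a basis of the common kernel in
$\Lambda$. Then $t = y^{e_Q}/x^{e_P}$. Summing $\omega_{D_c}$ over all
$c$ gives $\deg x = -e_Qu$ and $\deg y = -e_Pu$.
\end{proof}

\begin{proposition}
\label{prop:admissible}
In an adapted chart, a triangular map $\varphi(\alpha,g)$ is admissible
if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] $\xi_Q \le ka \le 1/\delta$ for every weight $k$ of $g$;
\item[(b)] $\xi_P \le ab$ if $\alpha \ne 0$;
\item[(c)] $\xi_c \le \kappa_c(\varphi)$ for all $c \in \KK^*$.
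\end{enumerate}
Suppose that the chart is full and $a = q(a)$. Put
$\Theta := (x+\alpha)^b-x^b$ and let $c=0$ stand for $Q$. Then
{\rm (a)} and {\rm (c)} together are equivalent to
\begin{equation}
\label{eq:degree}
\deg(g^a - c\,\Theta) \ \le \ b - \xi_c/a
\qquad \text{for all } c \in \KK.
\end{equation}
\end{proposition}

\begin{proof}
We evaluate Lemma~\ref{lem:val} by means of~\eqref{eq:omega}.
Parabolic divisors impose no condition. Let $h = x^j/y$ have degree
$ku$. Then $\omega_{E_Q}(h)=-1/a$ and $\omega_{E_c}(h)=0$ for
$c \in \KK^*$. So $h$ is regular along the other divisors over $Q$ if
and only if $k/\xi_Q \ge 1/a$. The minimum of $\omega_D(h)$ over $P$
is $1/a-k\delta$. This gives (a); note that in a full chart this
minimum is $j/b \ge 0$.

For a full chart, $h=1/x$ has degree $au$, with $\omega_{E_Q}(h)=0$
and $\omega_{E_P}(h)=-1/b$. This gives (b), and also $\delta ab=1$.
The minimum of $\omega_D(w)$ for $D \ne E_c$ over $c \in \KK^*$ is
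$1/\xi_c$, which gives (c).

If $a=q(a)$, then $\varphi^*$ adds $g^a-c\,\Theta$ to $y^a-cx^b$. So
$\kappa_c(\varphi) = a(b-\deg(g^a-c\,\Theta))$. For $c=0$,
condition~\eqref{eq:degree} says $\xi_Q \le ak_{\min}$.
\end{proof}

Define $\Delta(P,Q)$ to be the set of integers $k>0$ with
$$
ke_Q\mu_Q \equiv -1 \bmod e_Q,
\qquad
\xi_Q \le ke_Q \le 1/\delta,
\qquad
\xi_c \le k\,q(e_Q) \ \text{ for } c \ne P,Q.
$$
Since $\xi_2>0$, the definitions give
$\Delta(c_0,c_1) = \{b_0-je_1; \ 0 \le j<\rho\}$.
By~\eqref{eq:congr}, \eqref{eq:orders} and
Proposition~\ref{prop:admissible}, we have in an adapted chart:
\begin{equation}
\label{eq:delta}
\varphi(0,g) \text{ is admissible}
\ \iff \
\text{all weights of $g$ lie in } \Delta(P,Q).
\end{equation}
Moreover, every $k \in \Delta(P,Q)$ has the form $b-aj$. Together with
Lemmas~\ref{lem:exist} and~\ref{lem:extend}, this shows that
$\Delta(P,Q)$ gives rise to a vector subgroup of $U_u$ of dimension
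$|\Delta(P,Q)|$.

\begin{lemma}
\label{lem:compare}
If $e_P>e_Q$, then $\Delta(P,Q) = \Delta(c_0,c_1)$.
If $e_P \le e_Q$ and $\Delta(P,Q)$ is non-empty, then
$\Delta(P,Q)=\{e_P\}$. In this case {\rm (A)} holds if $e_P<e_Q$, and
$\rho \ge 1$ if $e_P=e_Q$.
\end{lemma}

\begin{proof}
Let $e_P>e_Q$. Then $P=c_0$, and either $Q=c_1$ or $e_Q=e_1=1$. In the
latter case, the conditions defining $\Delta(P,Q)$ do not depend on
$Q$.

Let $e_P \le e_Q$ and $k \in \Delta(P,Q)$. The number $1/e_Q-k\delta$
lies in $k\mu_P+\ZZ \subseteq e_P^{-1}\ZZ$ and in the interval
$[0,1/e_P)$. So it vanishes, and $e_P$ divides $k$.
In $1 = (k/e_P)(\delta e_Pe_Q)$ both factors are positive integers.
Hence $k=e_P$ and $\delta e_Pe_Q=1$. By the congruence, $e_P$ and $e_Q$
are coprime.

If $e_P=e_Q$, then both are one, $\delta=1$ and $\xi_c \le 1$ for
$c \ne P$. Thus $\xi_1 \le 1$ and $\rho \ge 1$.
If $e_P<e_Q$, then $Q=c_0$ and $e_P=e_1$. We get $\xi_0 \le e_0e_1$,
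and $\xi_c \le e_1q(e_0)$ for $c \ne P,Q$. This implies (A); if
$P=c_2$, use $\xi_2 \le \xi_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
No $u$ is both vertical and horizontal. So the first assertion and (i)
follow from Propositions~\ref{prop:triang} and~\ref{prop:vertical} and
Lemma~\ref{lem:adapted}. Let $u$ be horizontal. Put $\zeta := 1$ if (A)
or (B) holds, and $\zeta := 0$ otherwise. We show that the maps listed
in (ii) form a subgroup of $U_u$, and then that
$\dim U_u \le \rho+\zeta$. As $U_u$ is connected, this proves (ii).
Note that $\delta e_0e_1=1$ implies $b_0=e_0$ and
$e_1e_0\mu_0 \equiv -1 \bmod e_0$.

\medskip\noindent
\emph{Existence for $\zeta=0$.}
If $\rho=0$, there is nothing to construct. Otherwise take an adapted
chart for $(c_0,c_1)$ and multiply $y$ by a power of $x$ to achieve
$b=b_0$. Then apply~\eqref{eq:delta} and Lemma~\ref{lem:extend}.

\medskip\noindent
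\emph{Existence in case {\rm (A)}.}
If $\rho=0$, use $e_1 \in \Delta(c_1,c_0)$ in the same way and exchange
the names of $x$ and $y$. If $\rho>0$, there is a full adapted chart
for $(c_0,c_1)$. The maps $\varphi(s,0)$ are admissible
by~\eqref{eq:orders} and Proposition~\ref{prop:admissible}. The maps
$\varphi(0,g)$ with $\deg g<\rho$ are admissible by~\eqref{eq:delta}.
Lemma~\ref{lem:extend} applies to the group that they generate.

\medskip\noindent
\emph{Existence in case {\rm (B)}.}
Take a full adapted chart for $(c_0,c_1)$, so that $a=e_1$ and $b=e_0$.
Rescale $y$ to achieve $t(c_2)=1$. Put $j := (b-1)/a$.
Since $\xi_1 \le a < \xi_2$, the number $\rho$ counts the $i \ge 0$
with $a(b-ai) \ge \xi_2$. This inequality fails for $i=j$ and holds
for $i=j-q(j)$. Hence $j-q(j)<\rho \le j$.
As $(x+\alpha)^j-x^j$ has degree at most $j-q(j)$, the maps
$\varphi(s^a,sx^j+g)$ with $\deg g<\rho$ form a group.

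We check~\eqref{eq:degree}, where $\alpha=s^a$. For $c \ne 1$, the
degree is at most $b-1$, and $\xi_c \le a$. For $c=1$, we have
$$
(sx^j+g)^a-\Theta \ = \ g^a - (x+\alpha)\bigl((x+\alpha)^{b-1}-x^{b-1}\bigr).
$$
The first summand has degree at most $a(\rho-1)$ and the second at
most $b-q(b-1)$. Both numbers are at most $b-\xi_2/a$. So the maps are
admissible, and Lemma~\ref{lem:extend} applies.

\medskip\noindent
\emph{The upper bound.}
Assume that $U_u$ is non-trivial and take the adapted chart from
Lemma~\ref{lem:adapted}. If it is not full, then
$\dim U_u \le |\Delta(P,Q)| \le \rho+\zeta$ by~\eqref{eq:delta} and
Lemma~\ref{lem:compare}.

Let it be full. If $b \le a$, then every $g$ is constant, so $U_u$ is
the group of all translations of the plane. We may then exchange $x$
and $y$, and so we may assume $b \ge a$. If $a=b=1$, admissibility of
all translations gives $\xi_c \le 1$ for all $c \in C$. Then
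$\rho=\zeta=1$ and we are done.

Let $b>a$. Then $P=c_0$, $b=e_0$ and $a=e_1$. By~\eqref{eq:delta} and
Lemma~\ref{lem:compare}, we have $\dim U_u \le \rho+1$. It remains to
show that (A) or (B) holds. Choose $\varphi(\alpha,g) \in U_u$ with
$\alpha \ne 0$. We know $\delta ab=1$ and $\xi_0 \le ab$.
Assume that (A) fails, so that $\xi_2>a\,q(b)$.

If $a>1$, then $Q=c_1$. If $a=1$, then $\xi_1 \ge \xi_2$. In both
cases some $c \in \KK^*$ has $\xi_c>a\,q(b)$. By (c), the two orders
in~\eqref{eq:orders} must then agree. That is, $g \ne 0$ and
$$
q(a)\,(b-a\deg g) \ = \ a\,q(b).
$$
Since $a$ and $b$ are coprime, $a=q(a)$, and so~\eqref{eq:degree}
holds. Subtract two instances of it and use $\deg \Theta = b-q(b)$.
This shows that at most one $c \in \KK$ has $\xi_c>a\,q(b)$.
This excludes $a=1$. So $p$ divides $a$, we have $q(b)=1$ and
$b = 1+a\deg g$, and $\xi_i \le a$ for $i \ne 0,2$.

Finally, the monomial $x^{b-q(b-1)}$ occurs in $\Theta$. Its exponent
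is congruent to one modulo $a$, so it does not occur in $g^a$.
Now~\eqref{eq:degree} at $c_2$ gives $\xi_2 \le a\,q(b-1)$. This is (B).
\end{proof}

For later use, we rephrase the condition $k \in \Delta(P,Q)$.

\begin{remark}
\label{rem:rootfct}
Let $C=\PP_1$. A homogeneous $h$ of degree $ku$, where $k>0$, is a
\emph{root function} for $(P,Q)$ if it has the following two properties.
\begin{enumerate}
\item
It has only one polar divisor $D_Q$. This lies over $Q$ and the pole
is simple.
\item
Over each $c \ne P,Q$, there is a divisor $D_c$ of multiplicity one
with $\omega_{D_c}(h)=0$, and $\omega_D(h) \ge 1/q(l_{D_Q})$ holds for
all other $D$ over $c$.
\end{enumerate}
If such an $h$ exists, then~\eqref{eq:omega} shows that $D_Q$ and the
$D_c$ are leading, that $u$ is horizontal and that $k \in \Delta(P,Q)$.
In particular, $U_u$ is non-trivial. Conversely, for
$k \in \Delta(P,Q)$, the function $x^j/y$ of degree $ku$ in an adapted
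chart is a root function. By the proof above, every horizontal $u$ with
non-trivial $U_u$ has a root function with $\{P,Q\}=\{c_0,c_1\}$.
\end{remark}

\section{Semisimple roots}
\label{sec:semisimple}

Let $R$ be the unipotent radical of $L$, and let $W \subseteq \Gamma$
be the image of $L \cap \cN$. By Proposition~\ref{prop:norm}~(iii),
this is the Weyl group of $L/R$. We first separate the weights of $R$
from the roots of $L/R$. The main result is
Proposition~\ref{prop:span}.

\begin{proposition}
\label{prop:radical}
For $u \in \Phi$, the centralizer $H_u$ of $\ker(u)$ in $L$ is
reductive of semisimple rank one, with root groups $U_{\pm u}$, and
$R$ has no weight in $\QQ u$. For $u \notin \Phi$, we have
$U_u \subseteq R$.
\end{proposition}

\begin{proof}
Let $u \in \Phi$. By Lemma~\ref{lem:onesign}, the unipotent radical of
$H_u$ lies in $U_u$ or in $U_{-u}$. In particular, $H_u$ is not
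solvable. Its Weyl group interchanges $U_u$ and $U_{-u}$, so this
unipotent radical is trivial. The group $R \cap H_u$ is connected,
unipotent and normal in $H_u$, hence trivial as well.
If $u \notin \Phi$, then $L/R$ has no root in $\QQ u$, because roots
come in opposite pairs. So $U_u$ maps trivially to $L/R$.
\end{proof}

\begin{proposition}
\label{prop:span}
Let $u$ be a primitive vector in the linear span of $\Phi$ with $U_u$
non-trivial. Then $u \in \Phi$, and the roots of $H_u$ are $\pm u$.
If $u$ is horizontal, then $n \ge 3$.
\end{proposition}

\begin{proof}
For vertical $u$, let $h \ne 0$ be a function of degree $u$ with only
pole $D_0$. For horizontal $u$, let $h$ be a root function of degree
$ku$ with $\{P,Q\}=\{c_0,c_1\}$. Choose representatives in $\cN$ for
the elements of $W$. The sum of the $W$-translates of $u$ is
$W$-invariant and lies in the span of the roots of $L/R$, so it is
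zero. Hence
$$
f \ := \ \prod_{\tau \in W} \tau^*h \ \in \ F^*.
$$

Let $u$ be vertical. Then $f$ has no pole on $C$ and is thus constant.
So $h$ has no zeros on non-parabolic divisors, and its orders along
the parabolic ones sum up to zero. Therefore
\begin{equation}
\label{eq:vertsemi}
\div(h) \ = \ D'-D_0 \qquad \text{with $D'$ parabolic}.
\end{equation}
Then $-u$ is vertical, and $1/h$ gives a non-trivial element of
$U_{-u}$.

Let $u$ be horizontal. Since $f \in F$, the function $h$ has no
parabolic zeros. Write $\omega(D) := \omega_D(h)$, $a := l_{D_Q}$ and
$q := q(a)$. For a $W$-orbit $Y \subseteq C$, set
$\epsilon(Y) := |W|^{-1}\sum_{c \in Y} \ord_c(f)$.
Let $\Omega$ be any $W$-orbit of divisors over $Y$, with $n_\Omega$
members over each point of $Y$. Evaluating $f$ along a member of
$\Omega$ gives
\begin{equation}
\label{eq:average}
\epsilon(Y) \ = \ \frac{1}{n_\Omega} \sum_{D \in \Omega} \omega(D).
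\end{equation}
The numbers $\epsilon(Y)$ sum up to zero, and $\epsilon(Y) \ge 0$ for
$Y \ne WQ$. Fix a special point $c \ne P,Q$. Note that $h$ has a zero
over every such point.

\medskip\noindent
\emph{Case 1: $c \in WQ$.}
Take $D' \ne D_c$ over $c$. We have $\epsilon(WQ) \le 0$ and
$\omega(D') \ge 1/q$. So the orbit of $D'$ contains $D_Q$, and the sum
in~\eqref{eq:average} is at least $1/q-1/a \ge 0$. Hence $a=q$, all
$\epsilon(Y)$ vanish, and $\div(h) = D'-D_Q$ with $l_{D'}=a$.
Thus $P,Q,c$ are the only special points, and $D_c$, $D'$ are the only
divisors over $c$. As $Q \in Wc$, the divisors over $Q$ are $D_Q$ and
one of multiplicity one. Consequently, $1/h$ is a root function for
$(P,c)$.

\medskip\noindent
\emph{Case 2: $c \notin WQ$.}
Then $\epsilon(Wc)>0$. On the orbit $\Omega$ of $D_c$, the function
$\omega$ takes non-negative integer values. They are positive on the
$n_\Omega-1$ members over $c$ other than $D_c$. Thus
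$$
\epsilon(Wc) \ \ge \ \frac{\max(1,n_\Omega-1)}{n_\Omega} \ \ge \ \frac{1}{2},
\qquad\qquad
\epsilon(WQ) \ \le \ -\frac{1}{2}.
$$
By~\eqref{eq:average}, every orbit of divisors over $WQ$ contains
$D_Q$. So there is only one such orbit, say with $n_Q$ members over
$Q$. Since $Q$ is special, $an_Q \ge 2$, and hence
$\epsilon(WQ) \ge -1/(an_Q) \ge -1/2$.

So equality holds throughout. We get $an_Q=2$ and $n_\Omega=2$.
On $\Omega$, the function $h$ has a single zero $D'$, which is simple
and lies over $c$. All other zeros of $h$ lie over $Wc$.
For any further orbit of divisors over $Wc$, formula~\eqref{eq:average}
gives $1/2 \ge 1/q$. This forces $q=2$, with $\omega=1/2$ on the
members over $c$ and $\omega=0$ on the other members.
So all zeros of $h$ lie over $c$, and $P,Q,c$ are the only special
points.

Write the fibre over $Q$ as $D_Q+D_Q'$, where $D_Q'=D_Q$ if $a=2$.
Let $f_1 \in F$ have divisor $c-Q$. With $D$ running through the
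divisors over $c$ other than $D_c$ and $D'$, we obtain
$$
\div(h) = D'-D_Q+\sum_D \frac{l_D}{2}D,
\qquad
\div(f_1/h) = D_c-D_Q'+\sum_D \frac{l_D}{2}D.
$$
Hence $f_1/h$ is a root function for $(P,Q)$.

\medskip
In both cases we found a root function of degree $-ku$. So
$u \in \Phi$ by Remark~\ref{rem:rootfct}. Moreover, in both cases
$$
1 \ = \ \ord_{D'}(h) \ = \ k \, \bangle{u, \, d_{D'}-l_{D'}d_{D_c}},
$$
so $k=1$. The one-dimensional group $U_u$ acts by
$y \mapsto y(1+sh)$, for vertical as well as horizontal $u$. So the
roots of $H_u$ are $\pm u$.

Finally, for horizontal $u$ we saw that $h$ has order zero along all
divisors over $P$. If $n=2$, this means that they all have the same
integral slope. Then $P$ is not special, a contradiction.
\end{proof}

The group $\Gamma$ acts on $\Cl(X)$ by permuting the invariant prime
divisors, which generate $\Cl(X)$. This allows us to locate $W$ in
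$\Gamma$.

\begin{lemma}
\label{lem:refl}
For $u \in \Phi$, the corresponding reflection of $W$ is the unique
element of $\Gamma$ with the following properties. It sends $u$ to
$-u$ and acts trivially on $M/\ZZ u$. Moreover, it acts trivially on
$C$ if $u$ is vertical, and trivially on $\Cl(X)$ if $u$ is horizontal.
\end{lemma}

\begin{proof}
The reflection comes from $H_u$. This group is connected and linear,
so it acts trivially on $\Cl(X)$. For vertical $u$, it fixes $F$.
So the reflection has the stated properties.

Let $(\sigma,\gamma)$ be the quotient of two elements with these
properties. Then $\gamma$ is unipotent and of finite order, so
$\gamma=1$. This settles the vertical case.
In the horizontal case, suppose $\sigma(c) \ne c$ for a special point
$c$. Let $D$ lie over $c$ and let $\bar D$ be its image. Then
$\bar D-D = \div(h)$ with $h$ homogeneous, say of degree $v$.

If there is another divisor $E$ over $c$, with image $\bar E$, then
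$$
-1/l_D \ = \ \bangle{v,m_D-m_E} \ = \ \bangle{v,m_{\bar D}-m_{\bar E}}
\ = \ 1/l_D,
$$
which is absurd. Otherwise $l_D>1$, and $h^{l_D}$ has the divisor of a
function on $C=\PP_1$. Then $v=0$, so $l_D$ divides $\ord_D(h)=-1$,
which is again absurd. Hence $\sigma$ fixes at least three points and
is the identity.
\end{proof}

\section{Structure of the automorphism group}
\label{sec:structure}

It remains to assemble the results of the preceding sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion (i) follows from Proposition~\ref{prop:radical} and
Reminder~\ref{rem:facts}~(iii).

Let $Z \subseteq T$ be the largest subtorus on which all $u \in \Phi$
are trivial, and let $G$ be its centralizer in $L$. By (i) and
Proposition~\ref{prop:span}, no weight of $R$ is trivial on $Z$.
So the centralizer of $Z$ in $R$, which is smooth and connected, is
trivial. As $Z$ is central in $L/R$, the map $G \to L/R$ is surjective.
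It is therefore an isomorphism, and $L = R \rtimes G$.
The group $G$ contains all $H_u$ with $u \in \Phi$. By
Propositions~\ref{prop:radical} and~\ref{prop:span}, its root system
is $\Phi$ and its root groups are the $U_u$. This proves (ii).

The subgroup $L$ is normal in $\Aut(X)$ and its maximal tori are
conjugate. So $\Aut(X) = L\cN$, and
$\Aut(X)/L = \cN/(L \cap \cN) = \Gamma/W$.
The group $\cN$ preserves $\Phi$ and hence normalizes $Z$ and $G$.
An element of $R \cap G\cN$ normalizes $Z$. Its commutators with $Z$
lie in $R \cap Z$, so it centralizes $Z$ and is trivial. The Lie
algebras of $R$ and $G\cN$ meet trivially as well, since $Z$ acts
trivially on the second one. Thus $\Aut(X) = R \rtimes G\cN$.
Together with Proposition~\ref{prop:norm}, this gives (iii).

By Proposition~\ref{prop:norm}~(ii), the connected group $L$,
respectively $LJ$, has finite index in $\Aut(X)$. This proves (iv) and
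the finiteness of the number of components.
\end{proof}

\section{$\KK^*$-surfaces}
\label{sec:surf}

We specialize to $n=2$ and then take a closer look at case (B).

\begin{proof}[Proof of Corollary~\ref{cor:surf}]
By Zariski's main theorem, a birational map of normal complete
surfaces that is bijective on prime divisors is an isomorphism.
So ($\Gamma$3) follows from ($\Gamma$1) and ($\Gamma$2); see the proof
of Proposition~\ref{prop:norm}.

If $\Phi$ is empty, then $G=T$ and $W$ is trivial, and
Theorem~\ref{thm:main} gives the assertion.
Let $u \in \Phi$. By Proposition~\ref{prop:span}, the vector $u$ is
vertical and there is a function $h$ of degree $u$
satisfying~\eqref{eq:vertsemi}. Then no point is special, and $F$ and
$h$ define a birational map $X \dashrightarrow C \times \PP_1$ that is
bijective on prime divisors. So $X \cong C \times \PP_1$. Here $C$ has
positive genus, and therefore
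$\Aut(X) = \Aut(C) \times {\rm PGL}_2$.
\end{proof}

For $p=0$, condition (B) never holds. For rational $X$ we then recover
the groups $(\KK^\rho \rtimes \KK^\zeta) \rtimes \KK^*$ of~\cite{HH},
where $\zeta=1$ corresponds to (A). The following shows that case (B)
is of a different nature.

\begin{proposition}
\label{prop:notgen}
Let $u$ be horizontal and assume {\rm (B)}. Then every root group
contained in $U_u$ lies in the subgroup $\KK^\rho$ given by $s=0$.
In particular, if $X$ is a surface, then $\Aut(X)^0$ is not generated
by $T$ and the root groups.
\end{proposition}

\begin{proof}
Let $U \subseteq U_u$ be a root group. It is not of type (I), since no
parabolic $D$ has $\bangle{u,d_D}<0$. As $U$ is one-dimensional,
Lemma~\ref{lem:adapted} gives an adapted chart for $U$ that is not
full. Its set $\Delta(P,Q)$ is non-empty by~\eqref{eq:delta}.
Since $e_0>e_1>1$, we have $\{P,Q\}=\{c_0,c_1\}$. The choice $Q=c_0$
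would imply (A) by Lemma~\ref{lem:compare}. So $P=c_0$, and $U$
stabilizes all divisors over $c_0$. In the coordinates of
Theorem~\ref{thm:rays}, one of them is $\{x=0\}$. Hence $s=0$ on $U$.
\end{proof}

\begin{example}
Let $p>0$ and $p<l \le p^2$. Consider the surface
$$
X \ = \ V(T_1^p-T_0^{p+1}-T_2T_3^l) \ \subseteq \ \PP_{p,\,p+1,\,p^2+p-l,\,1}.
$$
Its affine cone is singular only along the $T_2$-axis, so $X$ is
normal. Let $\KK^*$ act with weights $0,0,-l,1$ on the coordinates,
and take $u=1$. The open set $T_3 \ne 0$ is the affine plane with
coordinates $x=T_0/T_3^p$ and $y=T_1/T_3^{p+1}$.
Its complement is a prime divisor $D$ over the point
$t = y^p/x^{p+1} = 1$. We have $l_D=l$ and $\ord_D(w)=1$ for $w=x/y$.
So there are three special points, and
$$
(e_0,e_1,e_2) = (p+1,p,1),
\qquad
(\xi_0,\xi_1,\xi_2) = (0,0,l),
\qquad
\delta = \frac{1}{p(p+1)}.
$$
Thus (B) holds and $\rho=1$. The three special points are
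distinguished by their multiplicities, and $\gamma=-1$ would
interchange $U_1$ and $U_{-1}$. So $\Gamma$ is trivial and
$$
\Aut(X) = U \rtimes \KK^*,
\qquad
U = \{(x,y) \mapsto (x+s^p, \ y+sx+s'); \ s,s' \in \KK\}.
$$
The commutator of two elements with parameters $s_1$ and $s_2$
translates $y$ by $\pm(s_1s_2^p-s_2s_1^p)$. So $U$ is a non-commutative
unipotent group of dimension two. In contrast, the two-dimensional
groups $\KK^\rho \rtimes \KK^\zeta$ of~\cite{HH} are commutative.
For $p=2$ and $l=3$, the surface is a cubic with an
$E_6$-singularity, and the result agrees with~\cite[Case~3R]{MS}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AH}
K.~Altmann, J.~Hausen,
\emph{Polyhedral divisors and algebraic torus actions},
Math. Ann. 334 (2006).

\bibitem{AHHL}
I.~Arzhantsev, J.~Hausen, E.~Herppich, A.~Liendo,
\emph{The automorphism group of a variety with torus action of
complexity one}, Mosc. Math. J. 14 (2014); arXiv:1202.4568.

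\bibitem{Bo}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{CGP}
B.~Conrad, O.~Gabber, G.~Prasad, \emph{Pseudo-reductive groups},
2nd ed., Cambridge University Press, 2015.

\bibitem{Cox}
D.~Cox, \emph{The homogeneous coordinate ring of a toric variety},
J. Algebraic Geom. 4 (1995).

\bibitem{CM}
A.~Crachiola, L.~Makar-Limanov,
\emph{On the rigidity of small domains}, J. Algebra 284 (2005).

\bibitem{Dem}
M.~Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe
de Cremona}, Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970).

\bibitem{HH}
J.~Hausen, T.~Hummel, \emph{The automorphism group of a rational
projective $\KK^*$-surface}, arXiv:2010.06414.

\bibitem{IS}
N.~Ilten, H.~S\"u\ss, \emph{Equivariant vector bundles on
$T$-varieties}, arXiv:1305.0024.

\bibitem{LL}
K.~Langlois, A.~Liendo, \emph{Additive group actions on affine
$T$-varieties of complexity one in arbitrary characteristic},
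J. Algebra 449 (2016); arXiv:1408.1373.

\bibitem{Li}
A.~Liendo, \emph{Affine $T$-varieties of complexity one and locally
nilpotent derivations}, Transform. Groups 15 (2010); arXiv:0812.0802.

\bibitem{MS}
G.~Martin, C.~Stadlmayr, \emph{Weak del Pezzo surfaces with global
vector fields}, arXiv:2007.03665.

\bibitem{MO}
H.~Matsumura, F.~Oort, \emph{Representability of group functors, and
automorphisms of algebraic schemes}, Invent. Math. 4 (1967).

\bibitem{Se}
J.-P.~Serre, \emph{Algebraic groups and class fields}, Springer, 1988.

\bibitem{Su}
H.~Sumihiro, \emph{Equivariant completion},
J. Math. Kyoto Univ. 14 (1974).

\bibitem{Sus}
H.~S\"u\ss, \emph{K\"ahler--Einstein metrics on symmetric Fano
$T$-varieties}, Adv. Math. 246 (2013).

\bibitem{Ti}
D.~Timashev, \emph{Torus actions of complexity one},
in: Toric topology, Contemp. Math. 460, Amer. Math. Soc., 2008.

\end{thebibliography}

\end{document}
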